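\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\numberwithin{equation}{section}

\title[Local recognition of Alexandrov embeddings]{On the local recognition of Alexandrov embedded hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complete surface of bounded curvature in the 3-sphere is Alexandrov embedded as soon as each intrinsic ball of a certain radius is uniformly close to a piece of some mean-convex Alexandrov embedded surface. No bound on the geometry of these comparison surfaces is needed. We extend this to higher dimensions and to positive Ricci curvature, and show that the curvature bound cannot be dropped.
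\end{abstract}
\maketitle

\section{Introduction}

We study complete immersed hypersurfaces which bound an immersed domain, and ask whether this can be recognised on pieces of bounded size. The ambient space $X$ is a closed Riemannian manifold of dimension $n+1\ge3$ with positive Ricci curvature, scaled so that $\Ric\ge n$. The main example is the unit sphere $\Sp^3$. A \emph{hypersurface} is a smooth immersion $f:M\to X$ of a connected $n$-manifold, complete in the induced metric, together with a unit normal $\nu$. We write $h(v,w)=\langle\nabla_vw,\nu\rangle$ for its second fundamental form, $H$ for the trace of $h$, and $B(p,R)$ for intrinsic balls in $M$. The notation $|h|\le\kappa$ means that all principal curvatures lie in $[-\kappa,\kappa]$, and we always take $\kappa\ge1$.

\begin{definition}
A \emph{filling} of $f$ is a complete connected Riemannian manifold $N$ with boundary $M$ and a local isometry $F:N\to X$ which extends $f$ and makes $\nu$ the inward normal. We call $f$ an \emph{Alexandrov embedding} if it has a filling, and \emph{mean-convex} if $H\ge0$.
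\end{definition}

Hauswirth, Kilian and Schmidt \cite{HKS}, continuing \cite{KS}, proved the following local criterion. Let $f:M\to\Sp^3$ be mean-convex with principal curvatures bounded by $\cot c$. Suppose that on every ball $B(p,R)$ it is $\epsilon$-close in $C^1$ to a mean-convex Alexandrov embedding $f_p$ with two properties:

(a) the cut locus function of $f_p$ is everywhere at least $c$;

(b) the second fundamental form of $f_p$ satisfies $|\nabla h|\le C$ everywhere.

\noindent Then $f$ is an Alexandrov embedding, provided $R$ is large and $\epsilon$ is small in terms of $c$ and $C$. We remove both (a) and (b), and we need only uniform closeness of graphs.

Put $\Phi(z,t)=\exp_{f(z)}(t\nu(z))$. Fix $a=a(X)\in(0,\frac14]$, below the injectivity radius of $X$, with the following property. If $|h|\le\kappa$, then $\Phi$ is a local diffeomorphism on the \emph{tube} $M\times(-a/\kappa,a/\kappa)$, and for the pulled back metric the projection of the tube to $M$ is $2$-Lipschitz. We call $t$ the height and the lines $z=\mathrm{const}$ vertical.

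\begin{definition}
An \emph{$\epsilon$-model} of $f$ over an open set $U\subset M$ consists of a filling $F:N\to X$ of some mean-convex hypersurface, an embedding $\iota:U\to\partial N$ and a smooth function $u:U\to[-\epsilon,\epsilon]$, such that
\[
F(\iota(z))=\Phi(z,u(z))
\]
and the inward normal of $N$ points to the side $t>u$. The model has a \emph{collar of width $c$} if $\iota$ extends to an embedding
\[
j:\{(z,t)\mid z\in U,\ u(z)\le t<c\}\to N\quad\text{with}\quad F\circ j=\Phi .
\]
\end{definition}

\begin{thmA}
Let $n=2$, or let $n\le5$ and $X$ have non-negative sectional curvature. For every $\kappa$ there are $R,\epsilon>0$, depending only on $X$ and $\kappa$, with the following property. A hypersurface with $|h|\le\kappa$ which has an $\epsilon$-model over every ball $B(p,R)$ is an Alexandrov embedding.
\end{thmA}

This covers $\Sp^3,\dots,\Sp^6$ and all closed 3-manifolds of positive Ricci curvature. The models may have any topology and unbounded curvature, and $f$ need not be mean-convex. Theorem~A contains the theorem of \cite{HKS}. Indeed, an immersion which is $C^1$-close to $f$ on $B(p,R+1)$ lifts to the tube, its projection to $M$ is $C^1$-close to the identity, and so it is a graph over $B(p,R)$. In all dimensions we have a quantitative version, which assumes a collar over the ball only.

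\begin{thmB}
For every $X$ there is a constant $C$ with the following property. Let $|h|\le\kappa$ and $0<c\le a/\kappa$. Suppose that over every ball $B(p,Cc^{-2})$ the hypersurface has a $\frac{c}{100}$-model with a collar of width $c$. Then it is an Alexandrov embedding.
\end{thmB}

The curvature bound on $f$ is necessary in Theorem~A, even for $\epsilon=0$ and arbitrarily large $R$ (Proposition~\ref{example}). We have not been able to decide whether $R$ can be chosen independently of $\kappa$, nor whether Theorem~A holds in all dimensions.

The plan of proof, with a collar, a chord-arc bound and a gluing step, is that of \cite{HKS}, but the steps are carried out differently. We first show that models have collars automatically (Proposition~\ref{collar}). The idea of excluding thin regions by stability appears for constant mean curvature in a lemma of Rosenberg in \cite{KS}; related neighbourhood theorems are in \cite{MR,MT}. Placing a least area hypersurface between two barriers is classical, see \cite{HM}. Next we prove a chord-arc bound on the fibre product of two models (Proposition~\ref{chordarc}). It comes from Frankel's second variation \cite{Fr} with a penalty at the end points, a device recently used by Ge \cite{Ge} for mean-convex domains in Euclidean space. This bound forces overlapping models to agree (Lemma~\ref{compare}), and we then glue them.

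As an application, let $X$ be as in Theorem~A. A hypersurface of bounded curvature which is, in the sense of graphs, a locally uniform limit of mean-convex Alexandrov embeddings is an Alexandrov embedding. Likewise, consider a path of mean-convex hypersurfaces of uniformly bounded curvature in which nearby members are graphs of uniformly small height over each other. Then either all members are Alexandrov embeddings or none is.

\section{Lower bound on the collar width}

\subsection{Fibre products}\label{fibre}
Let $F_i:N_i\to X$, $i=1,2$, be local isometries of $(n+1)$-manifolds with boundary. Their fibre product is
\[
W=\{(x_1,x_2)\in N_1\times N_2\mid F_1(x_1)=F_2(x_2)\}.
\]
We write $\partial W$ for the set of pairs with $x_1\in\partial N_1$ or $x_2\in\partial N_2$. Near each point, $W$ has a chart onto $\Omega_1\cap\Omega_2$. Here $\Omega_i$ is a small ball in $X$, or one side of the image of $\partial N_i$ in that ball. A path in $W$ is a pair of lifts of one path in $X$, and has the length of that path. Lifts are determined by one point. If the $N_i$ are complete, a lift to $W$ can be continued until it meets $\partial W$.

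\subsection{Comparison and stability}
The inner parallel hypersurfaces of $\partial N$ satisfy $H'\ge n+H^2/n$. If $\partial N$ is mean-convex, they therefore have $H\ge n\tan t$ at distance $t$, and every point of a filling $N$ is within $\frac\pi2$ of $\partial N$.

For $X$ as in Theorem~A we use two known facts.

(S1) There is no complete two-sided stable minimal immersed hypersurface in $X$. This is due to Schoen and Yau \cite{SY} for $n=2$, and to Catino, Mastrolia and Roncoroni \cite[Corollary~1.3]{CMR} otherwise. Their orientability assumption is met by passing to universal covers.

(S2) At the centre of a relatively compact intrinsic ball of radius $r$, the curvature of a two-sided stable minimal immersed hypersurface is bounded in terms of $X$ and $r$. This is Schoen's estimate \cite{Sc} for $n=2$. For $n=3,4,5$ it follows by the usual blow-up from the stable Bernstein theorems \cite{CL,CLMS,Ma}.

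The restrictions on $X$ enter only through (S1), (S2) and the smoothness of perimeter minimisers for $n\le6$. The preprints \cite{HLW,Wa} supply (S2) and (S1) for $\Sp^7$, and with them our proof covers $\Sp^7$ too.

\subsection{Existence of collars}

\begin{lemma}\label{inject}
Let $|h|\le\kappa$ and $4c\le a/\kappa$, and let $N$ be a $\frac c{100}$-model over $B(p,R+1)$. Suppose that every vertical segment $\{z\}\times(u(z),4c)$ lifts from $\iota(z)$ to the interior of $N$. Then $N$ has a collar of width $c$ over $B(p,R)$.
\end{lemma}

\begin{proof}
The lifts define a local isometry $j$ from $\{u\le t<4c\}$ to $N$, under which only the graph of $u$ goes to $\partial N$. Let $j(y)=j(y')$, where $y$ and $y'$ lie over $B(p,R)$ at heights below $c$. Descend vertically from $y'$ to the graph, and lift the $j$-image of this segment starting at $y$. Its length is less than $2c$, so the lift stays in the domain of $j$ and ends on the graph. Since $\iota$ is injective, it ends at the same point as the segment. Uniqueness of lifts gives $y=y'$.
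\end{proof}

\begin{proposition}\label{collar}
Let $X$ be as in Theorem~A. For every $\kappa$ there are $c\in(0,a/\kappa]$, $\epsilon\in(0,\frac c{100}]$ and $L>0$ with the following property. If $|h|\le\kappa$, then for all $p$ and $R$ every $\epsilon$-model over $B(p,R+L)$ has a collar of width $c$ over $B(p,R)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{inject} it suffices to show that, for a model with small $\epsilon$ over a large ball, the vertical segment over the centre lifts to the interior up to a definite height. Suppose not. Then for every large $k$ there are a hypersurface with $|h|\le\kappa$ and a $\frac1k$-model $N$ over a ball $B(p,k)$, such that the lift over $p$ returns to $\partial N$ at a height at most $\frac1k$. We construct a stable minimal hypersurface $S_k$ which crosses this short segment, and then pass to the limit.

For fixed $k$ only a compact part of $N$ will be used. After removing a very thin layer of constant width along this part of $\partial N$, we may assume that the boundary is strictly mean-convex there. The new function $u$ is defined on $B(p,k-1)$ and satisfies $|u|\le\frac2k$, and the lift still returns at height at most $\frac1k$.

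Put $b=a/\kappa$, and let $W$ be the fibre product of $N$ with
\[
Z=\{(z,t)\mid z\in B(p,k-1),\ u(z)\le t<b\}.
\]
The set $\Gamma$ of pairs $(\iota(z),(z,u(z)))$ is open and closed in $\partial W$, and near $\Gamma$ the two domains $\Omega_1,\Omega_2$ of \ref{fibre} coincide. Let $\Gamma'=\partial W\setminus\Gamma$. The set
\[
O=\{(x,(z,t))\in W\mid \dist_N(x,\iota(p))<\tfrac k4,\ \dist_M(z,p)<\tfrac k2,\ t<\tfrac b2\}
\]
has compact closure. The short segment runs in $O$ from $\Gamma$ to $\Gamma'$.

Attach to $W$ along $\Gamma$ a thin strip $E_0$ from the side $t<u$. Among the sets $E=E_0\cup E'$ with $E'\subset\overline O$, minimise the perimeter on $\overline O$. Perimeter is computed in the charts, so faces of $E$ on $\Gamma'$ are counted. A minimiser exists by compactness and lower semicontinuity in $BV$.

The minimiser misses a neighbourhood of each $w\in\Gamma'\cap O$. To see this, let $w\in\partial\Omega_i$ and put
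\[
\xi=\dist(\cdot,\partial\Omega_i)+\eta\dist(\cdot,w)^2\quad\text{on }\Omega_i .
\]
For small $\eta>0$ the field $\nabla\xi/|\nabla\xi|$ has negative divergence near $w$. By the divergence theorem, for almost every small $s>0$, removing $E\cap\{\xi<s\}$ from $E$ strictly lowers the perimeter unless this set is null. The same argument for the complement shows that $E$ contains a neighbourhood of $\Gamma\cap O$.

Hence $S_k=\partial E\cap O$ lies in $W\setminus\partial W$ and is locally perimeter minimising. It is thus a smooth two-sided stable minimal hypersurface \cite[\S37]{Si}, and it is closed in $O$. It meets the short segment in a point $y_k$, and $t(y_k)\to0$. If $y\in S_k$ is within intrinsic distance $\frac k8$ of $y_k$ and $t(y)\le\frac b4$, then the intrinsic ball of radius $\frac b8$ about $y$ is relatively compact in $S_k$. By (S2), the ball of some smaller radius $r=r(X,\kappa)$ is a disc with uniformly bounded geometry.

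\smallskip\noindent\emph{Claim.} If $y_k'\in S_k$ stays at bounded intrinsic distance from $y_k$ and $t(y_k')\to0$, then $t\to0$ uniformly on the disc of radius $r$ about $y_k'$.

\smallskip
We may pass to subsequences, and we identify the tubes near $y_k'$ with a ball in $X$. The hypersurfaces $\{t=0\}$ converge in $C^1$ to a $C^{1,1}$ hypersurface $\Sigma$. The mean-convex graphs of $u$ converge to $\Sigma$ uniformly. So $\Sigma$ is mean-convex in the viscosity sense, and hence almost everywhere. The discs lie above the graphs. They converge to a minimal disc which lies above $\Sigma$ and touches it. By the strong maximum principle \cite[Theorem~9.6]{GT} this disc is contained in $\Sigma$, which proves the claim.

Applying the claim repeatedly, we find that $t\to0$ on the intrinsic ball of any fixed radius about $y_k$. These balls are therefore relatively compact and have uniformly bounded geometry. A subsequence of $(S_k,y_k)$ converges smoothly to a complete two-sided stable minimal immersion into $X$. This contradicts (S1).
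\end{proof}

\subsection{Cut locus function}
The cut locus function of a filling assigns to $z\in\partial N$ the length up to which the inward normal geodesic at $z$ minimises the distance to $\partial N$. In the sphere we obtain its optimal lower bound. This was proved in \cite{HKS} for parabolic surfaces of constant mean curvature. For compact boundaries it is a form of Blaschke's rolling theorem, see \cite{Ho}.

\begin{corollary}\label{rolling}
Let $N$ be a filling of a mean-convex hypersurface in $\Sp^{n+1}$, $n\le5$, whose principal curvatures are at most $\cot r$, where $0<r\le\frac\pi2$. Then the cut locus function is at least $r$.
\end{corollary}

\begin{proof}
Since $H\ge0$, the curvature is bounded. As $N$ is a $0$-model of its own boundary, Proposition~\ref{collar} shows that the infimum $c_0$ of the cut locus function is positive. From here we argue as in \cite{HKS}.

Suppose $c_0<r$, and choose $z_k\in M$ with cut distances $c_k\to c_0$ and cut points $x_k$. For large $k$ the point $x_k$ is not focal, so it has a second nearest point $z_k'\in M$. Since $\cot r<\cot c_0$, a neighbourhood of $z_k$ in $M$ of uniform size touches the ball of radius $c_k$ about $x_k$ only at $z_k$. So $z_k$ and $z_k'$ have disjoint neighbourhoods of uniform size. The normal segments of length less than $c_0$ over them sweep out disjoint regions of $N$.

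The far faces of these regions have uniformly bounded curvature, pass within $c_k-c_0$ of $x_k$, and satisfy $H\ge n\tan c_0$ for the normal pointing out of the region. In the limit they become two $C^{1,1}$ hypersurfaces which touch, with their normals pointing towards each other and both mean curvatures at least $n\tan c_0>0$. This contradicts the maximum principle.
\end{proof}

\section{Chord-arc bound for a pair of models}\label{sec:chord}

In this section and the next, $X$ is arbitrary, $|h|\le\kappa$ and $0<c\le a/\kappa$. Let $N_1,N_2$ be $\frac c{100}$-models with collars $j_1,j_2$ of width $c$ over $B(p,R)$, and let $W$ be their fibre product. By means of $y\mapsto(j_1(y),j_2(y))$ we regard the common collar
\[
T=\{(z,t)\mid z\in B(p,R),\ \max(u_1(z),u_2(z))\le t<c\}
\]
as an open subset of $W$. Then $T\cap\partial W$ is the graph of $\max(u_1,u_2)$. About the rest of $\partial W$ we know only that it consists of mean-convex pieces. We show that this rest is far from the point over $p$.

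\begin{proposition}\label{chordarc}
There is $C_0=C_0(X)\ge1$ such that the following holds with $K=C_0c^{-2}$. Let a path of length $\ell$ in $W$ join the point of $T\cap\partial W$ over $p$ to a point $w\in\partial W$. If $K\ell+3\le R$, then $w$ belongs to $T$ and lies over a point $z$ with
\[
\dist_M(p,z)\le K\ell+2c .
\]
\end{proposition}

The proof rests on the next lemma, which is proved in the appendix. No bound on the curvature of $\Sigma_0$ or $\Sigma_1$ is assumed in it.

\begin{lemma}\label{variation}
Given $C_1\ge1$ there is $C_0=C_0(X,C_1)\ge4C_1$ with the following property. Let $0<c\le1$ and $K^*\ge C_0c^{-2}$, and let $\alpha:[0,\ell]\to X$ be a unit speed geodesic with $\ell\ge\frac c4$. Let $\Sigma_0,\Sigma_1$ be pieces of hypersurfaces through its end points, mean-convex for normals with
\[
\langle\dot\alpha(0),\nu_0\rangle\ge0\ge\langle\dot\alpha(\ell),\nu_1\rangle .
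\]
Let $\Psi_0,\Psi_1$ be smooth functions near the end points with $|\nabla\Psi_i|\le C_1$ and $|\nabla^2\Psi_i|\le C_1/c$. Then there is a smooth variation $\alpha_s$ of $\alpha$, through paths from $\Sigma_0$ to $\Sigma_1$, for which $s=0$ is not a local minimum of
\[
G(s)=K^*\length(\alpha_s)+\Psi_0(\alpha_s(0))-\Psi_1(\alpha_s(\ell)).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{chordarc}]
The function $\phi(z,t)=\max\{0,R-2-\dist_M(p,z)\}$ is $2$-Lipschitz on the tube, which is locally isometric to $X$. Mollifying it at the scale $\frac c4$ gives a smooth function $\Psi$ on $\{|t|<\frac c2\}$ which vanishes outside the part over $B(p,R-1)$ and satisfies
\[
|\Psi-\phi|\le c,\qquad|\nabla\Psi|\le C_1,\qquad|\nabla^2\Psi|\le C_1/c .
\]
Here $C_1\ge1$ depends only on $X$. We take $C_0$ from Lemma~\ref{variation}. Define $\psi=\Psi$ on $T\cap\partial W$ and $\psi=0$ on the rest of $\partial W$. This function is continuous, and its support is a compact subset of $T$.

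\smallskip\noindent\emph{Claim.} Every path $\alpha$ in $W$ with end points $w_0,w_1\in\partial W$ satisfies
\[
\psi(w_1)-\psi(w_0)\le K\length(\alpha).
\]

The claim, applied to the reversed path, gives $\psi(w)\ge R-2-c-K\ell>0$. Hence $w\in T$ and $\phi(w)\ge R-2-2c-K\ell>0$, which is the assertion.

To prove the claim, let $K^*$ be the supremum of $(\psi(w_1)-\psi(w_0))/\length(\alpha)$. A path of length at most $\frac c4$ with an end in the support of $\psi$ stays in $T\cap\{t<\frac c2\}$. So all paths of length at most $\frac c4$ have quotient at most $C_1$. Since $\psi$ is bounded, $K^*$ is finite.

Suppose $K^*>K$. Almost maximising paths have bounded length, longer than $\frac c4$, and one end in a compact set. By Arzel\`a--Ascoli the supremum is attained. Every subarc of a maximiser with ends on $\partial W$ is again a maximiser, and so is longer than $\frac c4$. We thus obtain a maximiser $\alpha:[0,\ell]\to W$, with $\ell>\frac c4$, which meets $\partial W$ only at its ends $w_0,w_1$. It is a geodesic, since otherwise we could shorten it.

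In the chart at $w_i$ let $\Sigma_i$ be a piece of $\partial N_1$ or $\partial N_2$ through $w_i$, with its inward normal. Put $\Psi_i=\Psi$ if $w_i\in T$, and $\Psi_i=0$ otherwise. In both cases $\psi=\Psi_i$ on $\partial W$ near $w_i$.

Let $\alpha_s$ be any variation in $X$ through paths from $\Sigma_0$ to $\Sigma_1$. For small $s$ the middle part of $\alpha_s$ lifts to $W\setminus\partial W$. Continue the lift in both directions until it first meets $\partial W$. This happens inside the two charts, at the latest at the ends of $\alpha_s$. The lifted subarc has quotient at most $K^*$. Along the two omitted end pieces, $\Psi_0$ and $\Psi_1$ change by at most $C_1\le K^*$ times the length. Therefore
\[
\Psi_1(\alpha_s(\ell))-\Psi_0(\alpha_s(0))\le K^*\length(\alpha_s),
\]
with equality for $s=0$. This contradicts Lemma~\ref{variation}.
\end{proof}

For a single filling we obtain the chord-arc bound of \cite{HKS} without condition (b), in every dimension and with an explicit constant.

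\begin{corollary}
Let $N$ be a filling of a mean-convex hypersurface with $|h|\le\kappa$, and let it have a collar of width $c\le a/\kappa$ over $M$. Then $\dist_M\le(K+8)\dist_N$ on $M\times M$. In the setting of Corollary~\ref{rolling} we have $\dist_M\le C(n)\,r^{-2}\dist_N$.
\end{corollary}

\begin{proof}
Take $N_1=N_2=N$ and $R$ large, and lift paths to the diagonal of $W$. For $\ell\ge\frac c4$ we have $2c\le8\ell$. Shorter paths stay in the collar and project to $M$ with at most twice their length. In the setting of Corollary~\ref{rolling} we can take $c$ comparable to $r$.
\end{proof}

\section{Comparison of models}

Different models have different boundaries, so we cut them off at a common height. For a $\frac c{100}$-model $N$ with a collar $j$ of width $c$, put
\[
Y=N\setminus j(\{t<\tfrac c2\}),\qquad\bar z=j(z,\tfrac c2).
\]
The set $Y$ is closed in $N$ and contains all points at distance at least $\frac{3c}5$ from $\partial N$ in its interior. Let $B_Y(x,L)$ be the set of end points of paths in $Y$ which start at $x$ and have length less than $L$. We abbreviate $R_L=K(L+3)+3$.

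\begin{lemma}\label{compare}
Let $N_1,N_2$ be $\frac c{100}$-models with collars of width $c$ over open sets containing $B(p,R_L)$.

{\rm(i)} The set $B_{Y_i}(\bar p,L)$ is a manifold with boundary. Its boundary consists of the points $\bar z$ which it contains, and these satisfy $z\in B(p,R_L)$. Each of its points is joined in $Y_i$ to some $\bar z$ by a path of length at most $2$.

{\rm(ii)} There is a diffeomorphism $\theta:B_{Y_1}(\bar p,L)\to B_{Y_2}(\bar p,L)$ with $F_2\circ\theta=F_1$ and $\theta(\bar z)=\bar z$ for all $\bar z$ in its domain.
\end{lemma}

\begin{proof}
We use $W$ and $T$ from Section~\ref{sec:chord} with $R=R_L$.

\smallskip\noindent\emph{Claim.} Let $w=(x_1,x_2)\in W$ be joined to $(p,\frac c2)\in T$ by a path of length at most $L+2$. Suppose that $\dist(x_i,\partial N_i)\le\frac{3c}5$ for one $i$. Then $w\in T$, and its height is less than $\frac{2c}3$.

\smallskip
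Prolong the path at its start by the vertical segment down to $\partial W$. Prolong it at its end by the lift of a shortest path from $x_i$ to $\partial N_i$, stopped when it first meets $\partial W$. The total length is at most $L+3$. By Proposition~\ref{chordarc} the new end point lies in $T\cap\partial W$, over $B(p,R_L-2)$. Going back from there by a distance of at most $\frac{3c}5$, we stay in $T$ and below the height $\frac{2c}3$. This proves the claim.

Let $\gamma$ be a path in $Y_1$ which starts at $\bar p$ and has length at most $L+2$. We show that $F_1\circ\gamma$ lifts to $Y_2$, starting at $\bar p$. The set of times up to which the lift exists is closed, because $Y_2$ is closed in the complete manifold $N_2$. It is also open. This is clear when the lift is farther than $\frac{3c}5$ from $\partial N_2$. Otherwise the pair of paths is in $T$ by the claim, and there both $Y_1$ and $Y_2$ are given by $t\ge\frac c2$. The same holds with $Y_1$ and $Y_2$ interchanged.

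The claim now shows that near every end point of such a path, $Y_1$ is either open in $N_1$ or equal to $\{t\ge\frac c2\}$ in the collar over $B(p,R_L)$. From $x_1\in B_{Y_1}(\bar p,L)$ follow a shortest path towards $\partial N_1$ until the distance is at most $\frac{3c}5$. Call this path $\sigma$. It lies in $Y_1$ and has length at most $\frac\pi2$. By the claim we can then descend vertically to the height $\frac c2$. This proves (i).

Now take two paths of length less than $L$ in $Y_1$ from $\bar p$ to $x_1$, and append $\sigma$ to both. By the claim, both lifts to $W$ end in $T$. A point of $T$ is determined by its first component, so they end at the same point. Going back along $\sigma$, we see that the lifts of the two original paths to $Y_2$ have the same end point. Call it $\theta(x_1)$. Locally $\theta=F_2^{-1}\circ F_1$, and interchanging the models gives the inverse. If $x_1=\bar z$, then $(x_1,\theta(x_1))\in T$ by the claim, so $\theta(\bar z)=\bar z$.
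\end{proof}

\begin{corollary}
Let $X$ be as in Theorem~A. A mean-convex hypersurface of bounded curvature has at most one filling, up to isometries which fix $M$.
\end{corollary}

\begin{proof}
By Proposition~\ref{collar} two fillings have collars of a common width over $M$. The maps $\theta$ exist for all $L$ and extend each other. Together with the identity on $M\times[0,\frac c2]$ they form the isometry.
\end{proof}

\section{From local models to a global filling}

\begin{proof}[Proof of Theorem B]
Let $C=52C_0$, so that $Cc^{-2}\ge2R_{20}$. For every $p\in M$ choose a model $N_p$ as in the hypothesis, cut it off to $Y_p$, and put $V_p=B_{Y_p}(\bar p,3)$.

If $\bar q\in B_{Y_p}(\bar p,6)$, then $q\in B(p,R_{20})$ by Lemma~\ref{compare}(i). So both $N_p$ and $N_q$ are models over $B(q,R_{20})$, and Lemma~\ref{compare}(ii) gives a map
\[
\theta_{pq}:B_{Y_p}(\bar q,20)\to B_{Y_q}(\bar q,20)
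\]
whose domain contains $V_p$. These maps preserve lengths of paths, commute with the maps to $X$, and send each $\bar z$ to $\bar z$. By uniqueness of lifts, two continuous maps $V_p\to Y_q$ which commute with the maps to $X$ and send $\bar p$ to $\bar p$ are equal.

On the disjoint union of the $V_p$ we define
\[
(p,x)\sim(q,y)\quad\Longleftrightarrow\quad\bar q\in B_{Y_p}(\bar p,6)\ \text{ and }\ \theta_{pq}(x)=y .
\]
This relation is reflexive, since $\theta_{pp}$ is the identity. If $(p,x)\sim(q,y)$, then $\bar p\in B_{Y_q}(\bar q,6)$, and $\theta_{qp}\circ\theta_{pq}$ is the identity on $V_p$. So it is symmetric.

For transitivity let $(p,x)\sim(q,y)\sim(r,w)$. In $Y_q$ the point $y$ is at distance less than $3$ from both $\bar p$ and $\bar r$. Applying $\theta_{qp}$ gives $\bar r\in B_{Y_p}(\bar p,6)$. Both $\theta_{pr}$ and $\theta_{qr}\circ\theta_{pq}$ are defined on $V_p$ and send $\bar p$ to $\bar p$. They agree, and so $(p,x)\sim(r,w)$.

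Let $N'$ be the quotient. Each $V_p$ injects into $N'$. The transition maps are isometries between open sets, and their graphs are closed in $V_p\times V_q$. Hence $N'$ is a Hausdorff Riemannian manifold with boundary, with a local isometry to $X$. Every boundary point $(p,\bar z)$ is equivalent to $(z,\bar z)$, and points with different labels $z$ are not equivalent. Thus $z\mapsto(z,\bar z)$ identifies $M$ with $\partial N'$. As $M$ and all $V_p$ are connected, so is $N'$.

By Lemma~\ref{compare}(i) every point of $N'$ has a representative $(z,x)$ with $x$ at distance at most $2$ from $\bar z$ in $Y_z$. The closed ball of radius $\frac12$ about $x$ in $Y_z$ is compact and lies in $V_z$. So all closed balls of radius $\frac12$ in $N'$ are compact, and $N'$ is complete.

Finally, near each boundary point $N'$ coincides with the part $t\ge\frac c2$ of the tube. Attaching $M\times[0,\frac c2]$ to $N'$ gives a filling of $f$.
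\end{proof}

\begin{proof}[Proof of Theorem A]
Take $c,\epsilon,L$ from Proposition~\ref{collar} and put $R=Cc^{-2}+L$. Every $\epsilon$-model over $B(p,R)$ has a collar of width $c$ over $B(p,Cc^{-2})$, so Theorem~B applies.
\end{proof}

\section{Necessity of the curvature bound}

\begin{proposition}\label{example}
There is a complete mean-convex surface $M\subset\Sp^3$ which is not an Alexandrov embedding, although every intrinsic ball in $M$ is part of a closed embedded mean-convex surface.
\end{proposition}

\begin{proof}
Let $r$ be the distance from a great circle, so that the metric is
\[
dr^2+\sin^2r\,d\varphi^2+\cos^2r\,ds^2 .
\]
The surfaces $s=\mathrm{const}$ are totally geodesic. Put $m(r)=\sin r\cos r$. The rotational minimal surface with waist $r=\rho<\frac12$ is given by
\[
\frac{ds}{dr}=\pm\frac{m(\rho)}{\cos r\,\sqrt{m(r)^2-m(\rho)^2}} .
\]
Its piece from the waist out to $r=\frac12$ on both sides is a graph $r=r(s)$ over an interval of length $O(\rho\log\frac1\rho)$. Choose $\rho_k\to0$ so that these lengths add up to less than $1$. Put the pieces end to end, and close the first one with half of a geodesic sphere of radius $\frac12$. The domain $r\le r(s)$ has convex edges at the junctions. We round them off in small neighbourhoods, keeping $H\ge0$ for the normal pointing into the domain.

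This gives a smooth rotational surface $M$ of the form $r=r(s)$, over a bounded interval. It is complete, because $r$ oscillates infinitely often between $\rho_k$ and almost $\frac12$. Every ball in $M$ lies in finitely many pieces, and closing off a later piece with a second half sphere gives a closed embedded mean-convex surface.

Suppose that $M$ has a filling $N$. Let $D_s$ be the totally geodesic disc $r\le r(s)$ at level $s$. It meets $M$ transversally. Consider the levels $\sigma$ such that $\bigcup_{s\le\sigma}D_s$ lifts to $N$, by a map which is the identity on $M$ and sends the open discs to the interior of $N$. All $\sigma$ near the pole have this property, and it is an open condition.

It is also closed. By completeness the lift extends to a limiting disc $D_\sigma$. If an interior point of $D_\sigma$ went to $\partial N$, then the whole disc would, by the strong maximum principle. This contradicts transversality along $\partial D_\sigma$.

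So the whole domain lifts to $N$. Points $z_k$ on the successive waists then form a Cauchy sequence in $N$, and they converge to a point of $\partial N=M$. But they leave every compact subset of $M$, a contradiction.
\end{proof}

\section{Appendix: Proof of Lemma~\ref{variation}}

\begin{proof}
Put $\delta=C_1/K^*\le\frac14$, and suppose that $G$ has a local minimum at $s=0$ for every variation. The first variation gives
\[
\dot\alpha(0)-\frac{\nabla\Psi_0}{K^*}=\lambda_0\nu_0,\qquad
\dot\alpha(\ell)-\frac{\nabla\Psi_1}{K^*}=-\lambda_1\nu_1
\]
with $|\lambda_i|\ge1-\delta$. The sign conditions on the normals give $\lambda_i\ge-\delta$, so $\lambda_i>0$. The angle $\vartheta_0$ between $\dot\alpha(0)$ and $\nu_0$, and the angle $\vartheta_1$ between $\dot\alpha(\ell)$ and $-\nu_1$, are acute and satisfy $\sin\vartheta_i\le\delta$.

Let $E_1,\dots,E_n$ be a parallel orthonormal frame normal to $\alpha$. Apply to $E_k(0)$ the plane rotation which takes $\dot\alpha(0)$ to $\nu_0$, and to $E_k(\ell)$ the one which takes $\dot\alpha(\ell)$ to $-\nu_1$. This gives orthonormal bases $V_k(0)$ and $V_k(\ell)$ of the tangent spaces of $\Sigma_0$ and $\Sigma_1$. Their components normal to $\alpha$ differ from $E_k$ by at most $1-\cos\vartheta_i\le\delta^2$. Interpolating linearly in a parallel frame, we get fields $V_k$ along $\alpha$ whose normal parts satisfy
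\[
|V_k^\perp-E_k|\le\delta^2,\qquad|\nabla_{\dot\alpha}V_k^\perp|\le2\delta^2/\ell .
\]

Choose a variation with field $V_k$ whose end points move along geodesics of $\Sigma_0$ and $\Sigma_1$. These have accelerations $h_i(V_k,V_k)\nu_i$ in $X$, where $h_i$ is the second fundamental form of $\Sigma_i$. The second variation formula and the two identities above give
\begin{align*}
0\le\frac{G''(0)}{K^*}={}&\int_0^\ell\Big(|\nabla_{\dot\alpha}V_k^\perp|^2-\langle \mathrm{Rm}(V_k^\perp,\dot\alpha)\dot\alpha,V_k^\perp\rangle\Big)\\
&-\lambda_0h_0(V_k,V_k)-\lambda_1h_1(V_k,V_k)
+\frac{\nabla^2\Psi_0(V_k,V_k)-\nabla^2\Psi_1(V_k,V_k)}{K^*}.
\end{align*}
On summing over $k$, the second fundamental forms contribute $-\lambda_0H_0-\lambda_1H_1\le0$. Since $\Ric\ge n$, we obtain
\[
0\le\frac{4n\delta^4}{\ell}-n\ell+C_2\delta^2\ell+\frac{2n\delta}{c},
\]
where $C_2$ depends only on $X$. Dividing by $\ell\ge\frac c4$ gives
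\[
n\le\frac{64n\delta^4}{c^2}+C_2\delta^2+\frac{8n\delta}{c^2}.
\]
As $\delta\le C_1c^2/C_0$ and $c\le1$, this is false when $C_0$ is large in terms of $X$ and $C_1$.
\end{proof}

\end{document}
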